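\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill\rule{2.1mm}{2.1mm}\medskip}
\newcommand{\rem}{\medskip\noindent{\bf Remark:} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{{\bf A short construction of generalized special Lagrangian torus fibrations for Calabi-Yau hypersurfaces in toric varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruan proved that a toric Calabi-Yau hypersurface close to the large complex limit, with the restriction of a toric metric, has a generalized special Lagrangian torus fibration over the top dimensional faces and around the vertices of the moment polytope. We give a short proof. After rescaling, both regions are regular perturbations of toric manifolds within one smooth family. We solve for the torus through each point, so that uniqueness in the ordinary implicit function theorem produces the fibration. The only linear analysis is a computation with Fourier series.
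\end{abstract}

\section{Introduction}
Let $X$ be a complex manifold of dimension $n$, with a K\"ahler form $\omega$ and a nowhere vanishing holomorphic $n$-form $\Omega$. A real $n$-dimensional submanifold $L$ is {\bf generalized special Lagrangian} if $\omega|_L=0$ and $\Omega|_L$ has constant phase. The metric need not be Ricci-flat.

Special Lagrangian submanifolds go back to Harvey and Lawson \cite{HL}, and their deformation theory to McLean \cite{ML}. Strominger, Yau and Zaslow \cite{SYZ} predicted that they fibre a Calabi-Yau manifold near a large complex limit. For toric hypersurfaces with the induced metric, Goldstein \cite{G} obtained such fibrations over compact subsets of the open facets of the moment polytope. Ruan \cite[Theorem 7.1]{R1} extended them across the vertices, where the tori shrink to points. For Fermat type hypersurfaces this region is large enough to detect all the monodromy.

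Ruan transports the problem along a Hamiltonian-gradient flow, passes to a Weinstein neighborhood, and solves a second order equation using Schauder estimates and a quantitative implicit function theorem. He does this once for the facets and once, with an auxiliary family of hypersurfaces, for the vertices. He then examines the deformation 1-forms to see that the tori form a fibration, and adjusts Hamiltonian classes to match the two constructions. The sequels \cite{R2,R3} extend the method to thin tori by multi-scale estimates. Zhang \cite{Z} proved a stability theorem for flat fibrations, later used for Ricci-flat metrics by Li \cite{Li}. It also uses the quantitative implicit function theorem, followed by a second argument for the fibration property.

Our proof of Ruan's theorem rests on two observations.

The first is that the scale can be treated as a parameter. Put $z=\nu\hat z$ and $t=\nu^{n+1}\hat t$ near a vertex. The rescaled geometry is smooth in $(\nu,\hat t)$, even at $\nu=0$, and it is toric on the cross $\nu\hat t=0$. One arm of the cross is the facet and the other is the vertex model. As $t\to0$, the curves $\nu^{n+1}\hat t=t$ approach the cross. So one local deformation theorem treats both regions, and compactness supplies all the uniformity.

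The second is that one should solve for the torus {\it through a given point}. By uniqueness, two such tori are disjoint or equal. Sending a point to the symplectic periods of its torus then gives the fibration map directly. This map is smooth by the implicit function theorem, and hence so are its fibres. We use no flow, Weinstein neighborhood, Schauder estimate, elliptic regularity or analysis of deformation 1-forms.

\rem The rescaling and the vertex model are taken from \cite{R1}. The first order form of the equation is McLean's, as in \cite{G,Z}, and Theorem \ref{def} below is a stability statement of the same kind as theirs. Periods as coordinates on the base are classical \cite{D,H}, and marking a point is a familiar device for foliations by holomorphic curves \cite{Gr}. Our contribution is the way these are combined into a shorter proof. We do not treat the thin tori of \cite{R2,R3}.

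\section{Overview of the construction}
Let $P$ be a projective toric variety of dimension $n+1$, with toric K\"ahler form $\omega$ and moment map $\mu:P\to\Delta$. Recall that $\mu$ identifies the quotient of $P$ by the compact torus with the polytope $\Delta$. On the open complex orbit, $\omega=\sum d\mu_k\wedge d\theta_k$. Let $s_o$ be the toric anti-canonical section with a simple zero along each toric divisor, and fix another anti-canonical section $s$. Put
\[
X_t=\{s_o+ts=0\},
\]
and let $\Omega_t$ be the residue of $1/(s_o+ts)$. The special form of the coefficients of $s$ in \cite{R1} will play no role. Call a vertex $v$ of $\Delta$ {\bf regular} if $P$ is smooth and $s\neq0$ at the point $\mu^{-1}(v)$. These are the vertices considered in \cite[Section 6]{R1}.

Fix $R>\operatorname{diam}\Delta$ and an open set $G\subset\partial\Delta$ whose closure lies in the union of the open facets. Both may be as large as we like. A {\bf patch} of {\bf scale} $\nu$ is one of the following open subsets of $\partial\Delta$, where $F$ is a facet and $v$ is a regular vertex:
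\[
\begin{array}{lll}
\mbox{(I)} & G\cap F, & \nu=1;\\[2pt]
\mbox{(II)} & v+\nu^2\big((G\cap F)-v\big)\ \mbox{ with } v\in F, & |t|^{1/(n+1)}\le\nu\le1;\\[2pt]
\mbox{(III)} & \{b\in\partial\Delta:\ |b-v|<R\nu^2\}, & \nu=|t|^{1/(n+1)}.
\end{array}
\]
Let $U_t$ be the union of all patches. It consists of $G$, the cones over the sets $G\cap F$ from the regular vertices of $F$, and balls of radius $R|t|^{2/(n+1)}$ about these vertices. Our goal is a fibration over $U_t$. For large $G$ and $R$ this set contains Ruan's $U_t^{\rm top}\cup U_t^{\rm ver}$, as we check after Theorem \ref{main}.

We write $\asymp$ for equality up to factors bounded above and below independently of $t$. On patches (II) and (III),
\begin{equation}\label{scale}
|b-v|+|t|^{2/(n+1)}\asymp\nu^2 .
\end{equation}

Tori are assigned to points of $\partial\Delta$ as follows. The 1-form
\[
\lambda_b=\sum_{k=0}^n(\mu_k-b_k)\,d\theta_k
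\]
is a primitive of $\omega$ that does not depend on the toric coordinates. A torus $L$ has {\bf label} $b$ if $\lambda_b$ is smooth near $L$ and exact on $L$. The fibre over $b$ will have label $b$.

Section 3 contains the deformation theorem and Section 4 the rescaling. Section 5 constructs the fibration locally over $U_t$. Section 6 proves the main theorem and applies it to Fermat type hypersurfaces.

\section{Implicit function theorem and deformation of toric fibrations}
Let $T^n=\R^n/2\pi\mathbb Z^n$, and write $w=x+i\theta$ for a point of $\R^n\times T^n$. A {\bf structure} on an open subset is a pair $(\lambda,\Omega)$ of a real 1-form and a complex $n$-form. A graph $\{x=f(\theta)\}$ over $T^n$ is {\bf special} if $d\lambda$ vanishes on it and $\Omega$ restricts to a nowhere zero form of constant phase. If $d\lambda$ vanishes on a graph $L$, the {\bf action} of $L$ is the class of $\lambda|_L$ in $H^1(T^n,\R)=\R^n$. Its components are the mean values of the coefficients of $\lambda|_L$.

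A structure is {\bf toric} if
\[
\lambda=\sum_{k=1}^n a_k(x)\,d\theta_k,\qquad \Omega=dw_1\wedge\dots\wedge dw_n,
\]
and the Jacobian matrix $Da$ is symmetric and positive definite. Then each {\bf orbit} $\{x=c\}$ is special, with action $a(c)$.

\subsection{The linear equation}
Fix an integer $\ell>n/2+1$. We use the standard facts that the Sobolev space $H^\ell(T^n)$ is a Banach algebra embedded in $C^1$, and that composition with a smooth function is a smooth map on it \cite{P}. Let
\[
{\cal B}_1=\{u\in H^{\ell+1}(T^n,\R^n):\ u(0)=0\},\qquad \|u\|=\|du\|_{H^\ell}.
\]
Let ${\cal B}_2$ be the space of pairs consisting of a closed real 2-form and a real function on $T^n$, both of class $H^\ell$ and of mean zero.

\begin{lm}\label{lin}
For a positive definite symmetric matrix $Q$, the map
\[
u\longmapsto\Big(d\sum_k(Qu)_k\,d\theta_k,\ \operatorname{div}u\Big)
\]
is an isomorphism from ${\cal B}_1$ to ${\cal B}_2$.
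\end{lm}
\pf Elements of both spaces are determined by their Fourier coefficients at $m\neq0$. On the mode $m$, the map is $i$ times
\[
\C^n\to(m\wedge\C^n)\oplus\C,\qquad \xi\mapsto(m\wedge Q\xi,\ m\cdot\xi).
\]
If $\xi$ is in the kernel, then $\xi=cQ^{-1}m$ and $c\,m\cdot Q^{-1}m=0$, so $\xi=0$. Both sides have dimension $n$, so the map is bijective. This holds for every real $m\ne0$, and homogeneity gives $|m||\xi|\le C(|m\wedge Q\xi|+|m\cdot\xi|)$. Parseval's identity finishes the proof. \done

\subsection{The torus through a point}
\begin{theorem}\label{def}
Let $(\lambda_\sigma,\Omega_\sigma)$ be structures near an orbit $L_0$, depending smoothly on a finite dimensional parameter $\sigma$. Suppose that the structure is toric for $\sigma=\sigma_0$, and let $\alpha_0$ be the action of $L_0$. Then there are neighborhoods $V$ of $\alpha_0$ and $S$ of $\sigma_0$, and a smooth function $f:V\times T^n\times S\to\R^n$, whose graphs $L_{\alpha,\sigma}=\{x=f(\alpha,\theta,\sigma)\}$ have the following properties.
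\begin{itemize}
\item[(a)] $L_{\alpha,\sigma}$ is special for $\sigma$ and has action $\alpha$. For each $\sigma$, the map $(\alpha,\theta)\mapsto(f,\theta)$ is a diffeomorphism of $V\times T^n$ onto an open set.
\item[(b)] $L_{\alpha_0,\sigma_0}=L_0$, and $L_{\alpha,\sigma}$ is an orbit whenever the structure $\sigma$ is toric.
\item[(c)] For $\sigma$ near $\sigma_0$, every special graph that is sufficiently $C^{\ell+1}$-close to $L_0$ is one of the $L_{\alpha,\sigma}$.
\end{itemize}
\end{theorem}
\pf The graphs through a point $q$ are the images of the maps
\[
\iota(\theta)=q+u(\theta)+i\theta,\qquad u\in{\cal B}_1 .
\]
Write $\iota^*\Omega_\sigma=\rho\,d\theta_1\wedge\dots\wedge d\theta_n$, let $\langle\rho\rangle$ be the mean of $\rho$, and set
\[
\Phi(u,q,\sigma)=\Big(d\,\iota^*\lambda_\sigma,\ -\operatorname{Im}\frac{\rho}{\langle\rho\rangle}\Big)\in{\cal B}_2 .
\]
The coefficients of $d\,\iota^*\lambda_\sigma=\iota^*d\lambda_\sigma$ and $\rho$ are polynomials in $du$, with coefficients smooth in $(u,\theta,q,\sigma)$. For a toric structure and $q$ with real part $x$,
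\[
\iota^*\lambda=\sum a_k(x+u)\,d\theta_k,\qquad \rho=i^n\det(I-i\,du).
\]
So $\Phi$ is smooth near $\{0\}\times L_0\times\{\sigma_0\}$. There $\rho/\langle\rho\rangle$ is close to $1$, and $\Phi$ vanishes exactly when the graph is special. At $(0,q,\sigma_0)$ we have $\Phi=0$, and the derivative in $u$ is the isomorphism of Lemma \ref{lin} with $Q=Da(x)$.

The implicit function theorem and the compactness of $L_0$ now give $\delta>0$ and a neighborhood $N$ of $L_0\times\{\sigma_0\}$ with this property:
\begin{quote}
for $(q,\sigma)\in N$, exactly one special graph $L(q,\sigma)$ through $q$ has $\|du\|_{H^\ell}<\delta$.
\end{quote}
Its function $u\in{\cal B}_1$ depends smoothly on $(q,\sigma)$, and vanishes when $\sigma$ is toric. Moving the base point along a graph only translates $du$, and so preserves its norm. Therefore
\begin{equation}\label{leaf}
L(q',\sigma)=L(q,\sigma)\quad\mbox{if } q'\in L(q,\sigma)\mbox{ and }(q',\sigma)\in N .
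\end{equation}

Let $A(q,\sigma)$ be the action of $L(q,\sigma)$. It is smooth, and $A(q,\sigma_0)=a(x)$. Hence the map
\[
(x+i\theta,\sigma)\longmapsto(A,\theta,\sigma)
\]
is injective on the compact set $L_0\times\{\sigma_0\}$ and has invertible differential there. It therefore maps a neighborhood $N'\subset N$ of this set diffeomorphically onto some $V\times T^n\times S$. Write the inverse as $x=f(\alpha,\theta,\sigma)$.

If $(q,\sigma)$ is close enough to $L_0\times\{\sigma_0\}$, then $L(q,\sigma)\times\{\sigma\}$ lies in $N'$. By (\ref{leaf}), $A$ is constant on it, so $L(q,\sigma)$ is the graph of $f(A(q,\sigma),\cdot,\sigma)$. After shrinking $V$ and $S$, every $L_{\alpha,\sigma}$ arises in this way, from any of its points $q$. This proves (a) and (b). A graph as in (c) equals $L(q,\sigma)$ for any of its points $q$, which proves (c). \done

\section{Rescaling}
We use two kinds of toric coordinates $z=(z_0,\dots,z_n)$. The {\bf facet chart} of $F$ is $\C\times(\C^*)^n$, with $\{z_0=0\}$ lying over the interior of $F$. For a regular vertex $v\in F$, the {\bf vertex chart} is $\C^{n+1}$, with the origin over $v$ and $\{z_0=0\}$ over $F$. The vertex charts at $v$ differ only in the order of the coordinates. In either kind of chart,
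\[
X_t=\{z_0\cdots z_n+tp(z)=0\},\qquad
\Omega_t=\pm\frac{dz_1\wedge\dots\wedge dz_n}{z_1\cdots z_n+t\,p_{z_0}(z)},
\]
where $p$ is holomorphic, and $p(0)\ne0$ in a vertex chart.

Let $\theta_k=\arg z_k$, and use the dual coordinates on $\Delta$. Place their origin on $F$, and at $v$ in a vertex chart. Put
\[
\lambda=\sum_{k=0}^n\mu_k\,d\theta_k,\qquad \alpha(b)=(b_1-b_0,\dots,b_n-b_0).
\]
If $\{z_k=0\}$ meets the chart, then $\mu_k$ vanishes on it and is rotation invariant. By Whitney's theorem on even functions \cite{W}, $\mu_k=h_k|z_k|^2$ with $h_k$ smooth, and $h_k>0$ because $\omega$ is positive. Since $|z_k|^2d\theta_k=\operatorname{Im}(\bar z_kdz_k)$, the form $\lambda$ is smooth on the whole chart.

The map $\alpha$ is an affine coordinate on $F$. In a vertex chart it also maps a neighborhood of $v$ in $\partial\Delta$ homeomorphically onto an open subset of $\R^n$. These coordinates are affinely related on overlaps of patches, and they give $U_t$ its smooth structure.

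Now put
\[
z=\nu\hat z,\quad t=\nu^{n+1}\hat t,\quad \sigma=(\nu,\hat t),\quad \hat\mu=\nu^{-2}\mu(\nu\hat z),\quad w_k=\log\hat z_k\ \ (k\ge1).
\]
Then $X_t$, $\nu^{-2}\lambda$ and $\pm\Omega_t$ become
\[
Y_\sigma=\{\hat z_0\cdots\hat z_n+\hat t\,p(\nu\hat z)=0\},\qquad \lambda_\sigma=\sum_{k=0}^n\hat\mu_k\,d\theta_k,
\]
\[
\Omega_\sigma=\frac{dw_1\wedge\dots\wedge dw_n}{1+\nu\hat t\,e^{-w_1-\dots-w_n}\,p_{z_0}(\nu\hat z)} .
\]
In a facet chart we keep $\nu=1$. In a vertex chart $\hat\mu_k=h_k(\nu\hat z)|\hat z_k|^2$, so these data depend smoothly on $\sigma\in\R\times\C$, also at $\nu=0$. The form $d\lambda_\sigma$ is K\"ahler for every $\nu$.

\begin{lm}\label{cross}
Suppose that $\nu\hat t=0$ and $0\le\nu\le1$.
\begin{itemize}
\item[(a)] $Y_\sigma\cap\{\hat z_1\cdots\hat z_n\ne0\}$ has coordinates $w$, and its structure is toric with $a_k=\hat\mu_k-\hat\mu_0$. Near any of its orbits, the $Y_{\sigma'}$ with $\sigma'$ close to $\sigma$ have coordinates $w$ and give a smooth family of structures.
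\item[(b)] The actions of the orbits include $\alpha(\operatorname{int}F)$. If $\hat t\ne0$, they fill $\R^n$.
\item[(c)] If $\nu=0$, each orbit is a level set of $\hat\mu|_{Y_\sigma}$, and each line parallel to $(1,\dots,1)$ contains exactly one value of $\hat\mu|_{Y_\sigma}$.
\end{itemize}
\end{lm}
\pf The equation reads $\hat z_0=0$ if $\hat t=0$, and $\hat z_0=-\hat t\,p(0)e^{-w_1-\dots-w_n}$ if $\nu=0$. Thus either $\hat\mu_0=0$ or $d\theta_0=-d\theta_1-\dots-d\theta_n$, which gives the formula for $a$. The matrix $Da$ is symmetric and positive definite because $d\lambda_\sigma$ is K\"ahler. The $\hat z_0$-derivative of the defining function is $e^{w_1+\dots+w_n}\ne0$, so we can solve for $\hat z_0$ smoothly in $(w,\sigma')$ near any orbit. This proves (a).

If $\nu=0$, then $\hat\mu_k=h_k(0)|\hat z_k|^2$, and
\[
\hat\mu(Y_\sigma)=\{y\in\R^{n+1}_{\ge0}:\ y_0\cdots y_n=c\},\qquad c=|\hat t\,p(0)|^2\prod h_k(0).
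\]
Along a line parallel to $(1,\dots,1)$, the product increases strictly from $0$ to $\infty$ inside the orthant. This gives (c). It also shows that the actions fill $\R^n$ if $\hat t\ne0$, and fill the open positive orthant if $\hat t=0$. Finally, if $\nu>0$ the actions fill $\nu^{-2}\alpha(\operatorname{int}F)$, which contains $\alpha(\operatorname{int}F)$ by convexity. \done

\begin{lm}\label{label}
Let $t\ne0$, and let $L\subset X_t$ be a Lagrangian torus such that $L/\nu$ is a graph in the coordinates $w$. Assume either that $b\in F$, or that $L$ lies in a polydisc about the origin of a vertex chart on which $p\neq0$. Then $L$ has label $b$ if and only if $L/\nu$ has action $\nu^{-2}\alpha(b)$.
\end{lm}
\pf We have
\[
\lambda_b=\lambda-\sum_{k=1}^n(b_k-b_0)\,d\theta_k-b_0\,d(\theta_0+\dots+\theta_n).
\]
In the first case $b_0=0$. In the second, no $z_k$ vanishes on $L$, and the last term is exact on $L$ because $\theta_0+\dots+\theta_n=\arg(-tp)$. \done

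\section{Fibration over the facets and near the vertices of $\partial\Delta$}
For a patch of type (I) we use the facet chart of $F$, for type (II) the vertex chart of $(v,F)$, and for type (III) any vertex chart at $v$. To a point $b$ of a patch of scale $\nu$ we attach the parameters
\[
\hat\alpha=\nu^{-2}\alpha(b),\qquad \sigma=(\nu,\ t/\nu^{n+1}).
\]
Then $\hat\alpha$ stays in a fixed compact set $K$. As $t\to0$, the parameter $\sigma$ approaches a fixed compact set $\Sigma$ uniformly:
\[
\begin{array}{lll}
\mbox{(I)} & K=\alpha(\overline G\cap F), & \Sigma=\{(1,0)\};\\[2pt]
\mbox{(II)} & K=\alpha(\overline G\cap F), & \Sigma=\{\nu\hat t=0,\ 0\le\nu\le1,\ |\hat t|\le1\};\\[2pt]
\mbox{(III)} & K\mbox{ a closed ball}, & \Sigma=\{\nu=0,\ |\hat t|=1\}.
\end{array}
\]
For (II) this follows from $\min(\nu,|\hat t|)^{n+2}\le\nu^{n+1}|\hat t|=|t|$.

By Lemma \ref{cross}, for every $(\alpha_0,\sigma_0)\in K\times\Sigma$ the structure on $Y_{\sigma_0}$ is toric and has an orbit of action $\alpha_0$. Theorem \ref{def} applies to this orbit. Cover $K\times\Sigma$ by finitely many of the resulting sets $V\times S$, each shrunk so that its family extends to a neighborhood of its compact closure. Do this for each of the finitely many charts and types. Whenever the parameters of $b$ lie in one of these sets, call
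\[
L=\nu\,L_{\hat\alpha,\sigma}\subset X_t
\]
a {\bf candidate} for $b$, of scale $\nu$.

\begin{theorem}\label{local}
For small $t\ne0$, every $b\in U_t$ has a candidate. Each candidate for $b$ is a generalized special Lagrangian torus with label $b$. It is the fibre over $b$ of a smooth fibration by candidates, from an open subset of $X_t$ onto a neighborhood of $b$.

Moreover, every sequence of candidates with $t\to0$ has a subsequence along which the chart is fixed, $(\hat\alpha,\sigma)$ tends to some $(\alpha_0,\sigma_0)\in K\times\Sigma$, and $L/\nu$ converges smoothly to the orbit of $Y_{\sigma_0}$ with action $\alpha_0$.
\end{theorem}
\pf The sets $V\times S$ cover a neighborhood of $K\times\Sigma$, so candidates exist for small $t$. Rescaling preserves the special Lagrangian condition. Within one patch $\sigma$ is constant and $\hat\alpha$ is a coordinate, so Theorem \ref{def}(a) gives the local fibration. Lemma \ref{label} gives the label, since $b\in F$ for types (I) and (II), and $L$ is close to the origin for type (III).

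For the last assertion, pass to a subsequence that uses a single family and has convergent parameters. The limiting structure is toric, so Theorem \ref{def}(b) applies. \done

\rem The estimates of \cite{R1} follow from smoothness in $\sigma$. Parametrize all tori by $\theta_1,\dots,\theta_n$. For types (I) and (II), the family equals $\mu^{-1}(b)/\nu$ at $\hat t=0$, so $L/\nu$ differs from this torus by $O(|\hat t|)$ in every $C^k$. In a vertex chart, let $L^0$ be the torus $\{|z_k|={\rm const}\}$ with the same action as $L$ in the model $\{z_0\cdots z_n+tp(0)=0\}$. The difference between $L/\nu$ and $L^0/\nu$ is smooth in $(\nu,\hat t)$ and vanishes when $\nu\hat t=0$. It is therefore $O(\nu|\hat t|)$ in every $C^k$.

\section{The main theorem and monodromy representing fibrations for Fermat type hypersurfaces}
\begin{theorem}\label{main}
Given $G$ and $R$, for all sufficiently small $t\ne0$ there are an open set $\tilde X_t\subset X_t$ and a smooth fibre bundle $\hat\pi_t:\tilde X_t\to U_t$ whose fibres are generalized special Lagrangian tori for $(\omega,\Omega_t)$. The fibre over $b$ has label $b$.
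\end{theorem}
\pf Let $L,L'\subset X_t$ be candidates for $b,b'$, of scales $\nu,\nu'$. We claim that for small $t$,
\begin{equation}\label{match}
b=b'\ \mbox{ or }\ L\cap L'\ne\emptyset\qquad\Longrightarrow\qquad b=b'\ \mbox{ and }\ L=L' .
\end{equation}
Then each $b\in U_t$ has exactly one candidate, and the candidates for different points are disjoint. So the local fibrations of Theorem \ref{local} are restrictions of a single one, and the theorem follows.

Suppose that (\ref{match}) fails along a sequence $t\to0$. Pass to a subsequence as in Theorem \ref{local} for both $L$ and $L'$, along which also $b\to b_\infty$ and $b'\to b'_\infty$. If $\lim\nu>0$, then $b_\infty$ lies in an open facet and $L$ converges smoothly to the torus $\mu^{-1}(b_\infty)$. If $\lim\nu=0$, then $b_\infty$ is a regular vertex and $L$ shrinks to the point $\mu^{-1}(b_\infty)$. The same holds for $L'$, so either hypothesis of (\ref{match}) forces $b_\infty=b'_\infty$.

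We show that, in the chart of $L$, the tori $L/\nu$ and $L'/\nu$ converge smoothly to the same orbit of $Y_{\sigma_0}$. If $b_\infty$ lies in an open facet, we have just seen this. If it is a vertex, the two charts agree up to ordering, and $\nu\asymp\nu'$. Indeed, this follows from (\ref{scale}) if $b=b'$. If the tori meet, it follows because $|z|\asymp\nu$ on $L$ and $|z|\asymp\nu'$ on $L'$. So we may assume that $\nu'/\nu$ has a positive limit. Then $L/\nu$ and $L'/\nu$ converge smoothly to level sets of $\hat\mu$ in $Y_{\sigma_0}$, whose levels are $\lim b/\nu^2$ and $\lim b'/\nu^2$ modulo $(1,\dots,1)$. If $L$ meets $L'$, these level sets meet and hence coincide. If $b=b'$, they coincide by Lemma \ref{cross}(c).

Consequently $L/\nu$ and $L'/\nu$ are eventually special graphs in the same coordinates $w$ on $Y_\sigma$, and they converge smoothly to one orbit. By Theorem \ref{def}(c) at that orbit, both belong to a single family $\{L_{\alpha,\sigma}\}_{\alpha\in V}$. Their actions are $\nu^{-2}\alpha(b)$ and $\nu^{-2}\alpha(b')$ by Lemma \ref{label}. (The lemma applies because either $b,b'\in F$, or both tori are close to the origin.) Members of the family are equal if their actions agree, and disjoint otherwise. Since $\alpha$ is injective near $b_\infty$, (\ref{match}) holds along the subsequence. This is a contradiction. \done

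\rem Theorem \ref{main} contains Theorem 7.1 of \cite{R1}. Patches (I) cover any given compact subset of the open facets. Letting $G$ grow slowly as $t\to0$, we omit only a shrinking neighborhood of the $(n-1)$-skeleton, as in \cite[Theorem 5.1]{R1}.

Theorems 5.2 and 6.1 of \cite{R1} deform tori $\{|z_k|=r_k\}$ in $X_0$ or in the vertex model, with $r_1,\dots,r_n\asymp\nu$ and with $\nu$ and $\hat t$ bounded. Such a torus has $r_0=O(\nu|\hat t|)$ and $\mu_k\asymp r_k^2$, and its label is $b=\mu-(\min_k\mu_k)(1,\dots,1)$. If $\hat t$ is small, then $b_0=0$ and $b_1,\dots,b_n\asymp\nu^2$, so $b$ lies in the cone over a fixed compact subset of $\operatorname{int}F$. Otherwise $|b|=O(|t|^{2/(n+1)})$. In both cases $b\in U_t$ for suitable $G$ and $R$.

Finally, Ruan specifies a fibre by the Hamiltonian isotopy class obtained from his flow. That flow is $\omega$-orthogonal to the hypersurfaces, so by Stokes' theorem it preserves the periods of $\lambda$. Since nearby Lagrangian tori with equal periods are Hamiltonian isotopic, our labels specify the same classes.

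\medskip
Let $\tilde\Gamma=\mu(X_t\cap\operatorname{Sing}X_0)$. Following \cite{R1}, a fibration over $U\subset\partial\Delta$ {\bf represents the monodromy} if $\partial\Delta\setminus U$ is a neighborhood of $\tilde\Gamma$ that retracts onto it.

\begin{co}
Let $X_t=\{Z_0\cdots Z_{n+1}+t\sum Z_i^{n+2}=0\}\subset\mathbb P^{n+1}$, with the restriction of any toric K\"ahler metric. For small $t\neq0$, an open subset of $X_t$ has a smooth generalized special Lagrangian torus fibration that represents the monodromy.
\end{co}
\pf All vertices are regular. Use $y_i=|Z_i|^{n+2}$ as homogeneous coordinates on $\Delta$. On $\partial\Delta$, order them as $0=y_{(0)}\le\dots\le y_{(n+1)}$, and put
\[
\chi=\frac{y_{(n+1)}}{y_{(0)}+\dots+y_{(n)}}\in(0,\infty].
\]
Complex numbers with prescribed moduli can sum to zero exactly when the largest modulus is at most the sum of the others. Hence $\tilde\Gamma=\{y_{(1)}=0,\ \chi\le1\}$. For $0<\eta<1<\Lambda$, it has the closed neighborhood
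\[
E=\{y\in\partial\Delta:\ y_{(1)}\le\eta\,y_{(n)},\ \chi\le\Lambda\}.
\]

Consider a point with $y_{(1)}>\eta y_{(n)}$, in the vertex chart where its largest $Z_i$ equals $1$. There $z_0=0$, and $|z_1|,\dots,|z_n|$ are mutually comparable and at most $1$. Since $\mu_k\asymp|z_k|^2$, the point lies in the cone over a compact subset of the open facet that depends only on $\eta$. Choose $G$ to contain these subsets. The set $\{\chi>\Lambda\}$ shrinks to the vertices as $\Lambda\to\infty$, so it lies in the patches (III) for large $\Lambda=\Lambda(t)$. Thus $\partial\Delta\setminus E\subset U_t$, and we restrict $\hat\pi_t$ to this set.

It remains to retract $E$ onto $\tilde\Gamma$. Let $\psi$ be the map that lowers the largest coordinate to the sum of the others when $\chi>1$, and is the identity when $\chi\le1$. Lowering this coordinate gradually deforms $E$ onto $E\cap\{\chi\le1\}$. Then
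\[
y\longmapsto\psi\Big(\big(\max(y_i-c\,y_{(1)},0)\big)_i\Big),\qquad 0\le c\le1,
\]
deforms the latter set onto $\tilde\Gamma$. Neither homotopy increases $y_{(1)}/y_{(n)}$, so both stay in $E$. Both fix $\tilde\Gamma$ pointwise. \done

\end{document}
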